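\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_p}
\newcommand{\B}{\mathsf B}
\newcommand{\ck}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf\Large $\Gamma$-Convergence of Weak-Type Nonlocal Functionals\\
on RCD Spaces and Carnot Groups
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 49J45; Secondary 46E36, 53C17, 53C23, 26B30.
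\endgraf{\it Key words and phrases.} Gamma-convergence, nonlocal functional, cell formula, RCD space, Carnot group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,d,\mu)$ be a metric measure space and $p\in[1,\infty)$. We study the nonconvex functionals
\[
G_\lambda(u):=\lambda\iint_{\{|u(x)-u(y)|^p>\lambda d(x,y)^{p+\gamma}\}}
\frac{d(x,y)^\gamma}{\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x).
\]
Let $X$ be an $\mathrm{RCD}(K,N)$ space, possibly collapsed, of essential dimension $n$, and let $\gamma\in(0,\infty)$. We show that $G_\lambda$ $\Gamma$-converges in $L^p(X)$, as $\lambda\to\infty$, to a multiple of the Cheeger energy, which for $p=1$ is the total variation. The multiple is the cell constant of $\R^n$ divided by the volume of the unit ball. On every Carnot group, we prove $\Gamma$-convergence for all $\gamma\in(-\infty,-1]\cup(0,\infty)$ and identify the limit by a cell formula. This includes Nguyen's functional, $\gamma=-p$. For these spaces and exponents, our results answer the metric version of the $\Gamma$-convergence question of Brezis, Seeger, Van Schaftingen, and Yung.
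\end{abstract}

\tableofcontents

\section{Introduction}

By a \emph{PI space} we mean a complete geodesic space $(X,d)$ with more than one point, endowed with a Borel measure $\mu$ that is finite and positive on balls, such that, for each $R\in(0,\infty)$, the doubling condition and the weak $(1,1)$-Poincar\'e inequality hold uniformly on balls of radius at most $R$. For a locally Lipschitz function $f$, let $\lip f(x):=\lim_{r\to0}\Lip(f;B(x,r))$. For $p\in[1,\infty)$, an open set $A\subset X$, and $u\in L^p_{\rm loc}(A)$, the \emph{Cheeger energy} is
\[
\E(u;A):=\inf\Big\{\liminf_{j\to\infty}\int_A(\lip u_j)^p\,d\mu:\ u_j\text{ locally Lipschitz},\ u_j\to u\text{ in }L^p_{\rm loc}(A)\Big\}.
\]
It is the Sobolev energy when $p>1$ and the total variation $|Du|(A)$ when $p=1$. For $\gamma\in\R\setminus\{0\}$ and $\lambda\in(0,\infty)$, let
\begin{equation}\label{eq:G}
G_\lambda(u;A):=\lambda\int_A\int_A\one_{\{|u(x)-u(y)|^p>\lambda d(x,y)^{p+\gamma}\}}\ck(x,y)\,d\mu(y)\,d\mu(x),
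\end{equation}
where $\ck(x,y):=d(x,y)^\gamma/\mu(B(x,d(x,y)))$ for $x\ne y$. The relevant limit is $\lambda\to\lambda_*$, where $\lambda_*:=\infty$ if $\gamma>0$ and $\lambda_*:=0$ if $\gamma<0$.

On $\R^n$, these functionals were introduced by Brezis et al.\ \cite{bsvy}, who asked in \cite[Section~7C]{bsvy} whether they $\Gamma$-converge to a multiple of $\E$; see also \cite[Open Problem~9.3]{b23}. The case $\gamma=-p$ had been settled by Nguyen \cite{n11}, and its constant was computed by Antonucci et al.\ \cite{agmp}. For $\gamma>0$, Gobbino and Picenni \cite{gp} obtained a positive lower bound. Lin et al.\ \cite{l1} then proved $\Gamma$-convergence on bounded Lipschitz domains, with the \emph{cell constant}
\[
C^{\rm cell}_{n,p,\gamma}:=\inf\liminf_{j\to\infty}\lambda_j\iint_{Q_0\times Q_0}
\one_{\{|u_j(x)-u_j(y)|^p\ge\lambda_j|x-y|^{p+\gamma}\}}|x-y|^{\gamma-n}\,dx\,dy .
\]
Here $Q_0$ is the unit cube and the infimum runs over all $\lambda_j\to\infty$ and all $u_j\to x_n$ in $L^p(Q_0)$. The remaining Euclidean cases are treated in \cite{l2}; see also Picenni \cite{pi}.

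Brezis \cite[Remark~6]{b02} proposed to develop such nonlocal descriptions of Sobolev spaces on metric measure spaces. For nonconvex functionals, comparisons with $\E$ up to multiplicative constants were obtained by Di Marino and Squassina \cite{ds} and by Dai et al.\ \cite{dlyyz}. Brena and Pinamonti \cite{bp} computed the pointwise limit of Nguyen's functional on spaces with unique tangents; for convex functionals, see G\'orny \cite{go} and Han and Pinamonti \cite{hp}. The closest result to ours is due to Dai, Hyt\"onen, Yang, Yuan, and Zhao \cite{dhyyz}. They proved nonlocal Poincar\'e inequalities on doubling Poincar\'e spaces, as well as the bound $\E(u;X)\lesssim\liminf_{\lambda\to\lambda_*}G_\lambda(u;X)$ for each fixed $u$. These results neither produce a $\Gamma$-limit nor identify its constant. To our knowledge, the existence of the $\Gamma$-limit of \eqref{eq:G} has been open outside the Euclidean setting, even on the Heisenberg group.

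We settle this problem for two classes of spaces. Recall that an $\mathrm{RCD}(K,N)$ space has an \emph{essential dimension} $n\le N$, meaning that its tangent is $\R^n$ at almost every point \cite{bs}. Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{theorem}\label{thm:rcd}
Let $K\in\R$, $N\in[1,\infty)$, $p\in[1,\infty)$, and $\gamma\in(0,\infty)$. Let $(X,d,\mu)$ be an $\mathrm{RCD}(K,N)$ space of essential dimension $n\ge1$, with $\supp\mu=X$. Then $G_\lambda(\cdot;X)$ $\Gamma$-converges in $L^p(X)$, as $\lambda\to\infty$, to
\[
\Phi(u):=\omega_n^{-1}C^{\rm cell}_{n,p,\gamma}\,\E(u;X).
\]
That is, for every $u\in L^p(X)$ and every sequence $\lambda_j\to\infty$,
\begin{enumerate}[{\rm(i)}]
\item $\liminf_jG_{\lambda_j}(u_j;X)\ge\Phi(u)$ whenever $u_j\to u$ in $L^p(X)$;
\item $\limsup_jG_{\lambda_j}(u_j;X)\le\Phi(u)$ for some $u_j\to u$ in $L^p(X)$.
\end{enumerate}
\end{theorem}

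Next, let $\G$ be a Carnot group with a sub-Riemannian distance and with the Haar measure for which $|B(x,r)|=r^Q$. We identify the horizontal layer with $\R^m$. We write $\nabla u$ and $Du$ for the horizontal gradient and the horizontal distributional derivative.

\begin{theorem}\label{thm:carnot}
Let $\G$ be any Carnot group, $p\in[1,\infty)$, and $\gamma\in(-\infty,-1]\cup(0,\infty)$. Let $h:\R^m\to[0,\infty)$ be the cell function in \eqref{eq:h}. Then $h^{1/p}$ is a norm, and $G_\lambda(\cdot;\G)$ $\Gamma$-converges in $L^p(\G)$, as $\lambda\to\lambda_*$, to $\Psi(\cdot;\G)$, where
\[
\Psi(u;A):=\begin{cases}
\displaystyle\int_Ah(\nabla u)\,dx,&p>1\text{ and }\E(u;A)<\infty,\\[3mm]
\displaystyle\int_Ah\Big(\frac{dDu}{d|Du|}\Big)\,d|Du|,&p=1\text{ and }\E(u;A)<\infty,\\[3mm]
\infty,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Let $c_-$ and $c_+$ be the minimum and the maximum of $h$ on the unit sphere. They coincide if the isometric automorphisms of $\G$ act transitively on this sphere, as they do for $\R^n$ and for the standard Heisenberg groups.

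Theorem \ref{thm:rcd} is a case of a general principle. Let $X_{x,r}:=(X,d/r,\mu/\mu(B(x,r)),x)$, and fix a metric that induces pointed measured Gromov--Hausdorff convergence. We call $(x,r)$ \emph{$\delta$-flat} if $X_{x,r}$ is at distance less than $\delta$ from $\G$. Set
\begin{gather*}
Z_{\delta,r}:=\{y\in X:\ (y,s)\text{ is not $\delta$-flat for some }s\in(0,r)\},\\
\mathcal H_r(Z):=\inf\Big\{\sum_b\frac{\mu(B(y_b,s_b))}{s_b}:\ Z\subset\bigcup_bB(y_b,s_b),\ s_b\le r\Big\}.
\end{gather*}
We use the following two conditions.
\begin{enumerate}
\item[(T)] For $\mu$-a.e.\ $x$, $X_{x,r}\to\G$ as $r\to0$.
\item[(T$_1$)] There is a Borel set $S$, negligible for the perimeter measure of every set of finite perimeter, such that $\mathcal H_r(Z_{\delta,r}\cap B(x,r))=o(\mu(B(x,r))/r)$ as $r\to0$, for all $x\notin S$ and $\delta>0$.
\end{enumerate}

\begin{theorem}\label{thm:pi}
Let $p\in[1,\infty)$ and $\gamma\in(0,\infty)$. Let $X$ be a PI space that satisfies {\rm(T)}, and also {\rm(T$_1$)} if $p=1$. Then statement {\rm(i)} of Theorem \ref{thm:rcd} holds with $\Phi:=c_-\E(\cdot;X)$, and statement {\rm(ii)} holds with $\Phi:=c_+\E(\cdot;X)$. In particular, if $c_-=c_+$, then $G_\lambda(\cdot;X)$ $\Gamma$-converges in $L^p(X)$ to $c_+\E(\cdot;X)$.
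\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Conditions (T) and (T$_1$) hold whenever $X_{x,r}\to\G$ locally uniformly in $x$.
\item We prove the lower bounds on every open set $\Omega$, and the upper bounds with the limit energy evaluated on $\overline\Omega$. Hence the $\Gamma$-convergence also holds on each open set $\Omega$ whose functions of finite energy extend to the whole space with finite energy and no energy on $\partial\Omega$.
\item We do not compute $h$, and we do not treat $\gamma<0$ on spaces other than Carnot groups.
\end{enumerate}
\end{remark}

Our starting point is the method of \cite{l1}, which in turn builds on \cite{n11}. One defines the constant by an affine cell problem, compares blow-ups with it, and glues rescaled cell competitors. For $p=1$, the decisive step in \cite{l1} is to show that a singular profile is never cheaper than an affine function, by assembling an almost affine function from many small copies of the profile. There the profiles are one-dimensional and the copies tile a cube.

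On a \emph{Carnot group} we use neither tilings nor any description of blow-ups at singular points. We instead add many small, randomly translated copies of the function itself. Their singular parts are mutually singular, so their costs add up, while their sum approaches a smooth function.

On a \emph{curved space} there are no translations. Moreover, convergence to a tangent gives no control at the much smaller scale where the competitors oscillate. We therefore choose, by a stopping time, balls on which the rescaled parameter $\lambda$ has one fixed value. On those that are flat, we compare the energy with the cell problem on the tangent group. For $p=1$, the energy may concentrate on the other balls, and (T$_1$) is what allows us to discard them. Adaptive decompositions with medians also appear in \cite{dhyyz}, where they give bounds up to a constant.

The article is arranged as follows. Section \ref{sec:pre} contains the basic estimates and the cell function. Section \ref{sec:sup} is devoted to the upper bounds. Section \ref{sec:inf} contains the lower bounds and ends with the proofs of the three theorems.

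We close with some notation. Constants $C$ and $c$ depend only on $p$, $\gamma$, and the spaces involved, unless stated otherwise. Negative $\gamma$ is considered only on $\G$, and then $\gamma\le-1$. We write $A^r$ for the open $r$-neighborhood of $A$, $tB$ for the concentric dilate of a ball $B$, and $\B_R$ for the ball of radius $R$ about the base point of $\G$ or of $X_{x,r}$. The radius $r$ in $X_{x,r}$ is always so small that these spaces have diameter at least $10^3$, with uniform constants on balls of radius up to $10^3$. For $\xi\in\R^m$, $\ell_\xi$ is the linear function on $\G$ with $\nabla\ell_\xi=\xi$.

\section{Preliminaries}\label{sec:pre}

We use the following standard facts on PI spaces; see \cite{acd,buc,ch,dm,hk,mi}. There is $\beta\in(0,1)$ such that, for $s\in(0,1)$ and small $r$,
\begin{equation}\label{eq:decay}
\mu(B(x,sr))+\mu\big(B(x,r)\setminus B(x,(1-s)r)\big)\le Cs^\beta\mu(B(x,r)).
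\end{equation}
On balls, the Rellich theorem and a Sobolev--Poincar\'e inequality with an exponent larger than $p$ hold. The set function $\E(u;\cdot)$ extends to a Borel measure. If $p>1$, $v_j\to u$ in $L^p_{\rm loc}$, and $\lip v_j\rightharpoonup g$ in $L^p$, then $\E(u;\cdot)\le g^p\mu$. If $p=1$, the coarea formula holds. Finally, each $u\in L^p(X)$ of finite energy is an $L^p$-limit of compactly supported Lipschitz functions $u_k$ with $\int(\lip u_k)^p\,d\mu\to\E(u;X)$.

On $\G$, the measure $\E(u;\cdot)$ is $|\nabla u|^p\,dx$ or $|Du|$. We mollify by
\[
u_s(x):=\int u(gx)\rho_s(g)\,dg,
\]
where $\rho_s$ is a smooth probability density supported in $\B_s$. This operation commutes with horizontal derivatives.

\subsection{Elementary Estimates}

A pair $(x,y)$ is \emph{active} for $u$ if $|u(x)-u(y)|^p>\lambda d(x,y)^{p+\gamma}$. Define
\[
e_\lambda[u;A](x):=\lambda\int_A\one_{\{(x,y)\text{ active}\}}\ck(x,y)\,d\mu(y),\qquad
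e^r_\lambda[u](x):=e_\lambda[u;B(x,r)](x).
\]
Summation over dyadic annuli gives, for $a\ge0$,
\begin{equation}\label{eq:kernel}
\lambda\int_{B(x,1)}\one_{\{\lambda d(x,y)^\gamma<a^p\}}\,[\ck(x,y)+\ck(y,x)]\,d\mu(y)\le Ca^p .
\end{equation}
On $\G$ the integral may be taken over the whole space. In particular, $e^1_\lambda[u](x)\le C\Lip(u;B(x,1))^p$. If $\gamma<0$, then $\int_{\{d(x,y)\ge r\}}\ck(x,y)\,dy=Cr^\gamma$. Hence, for either sign of $\gamma$ and for uniformly bounded functions on a bounded set, the pairs at distance at least a fixed $r>0$ make no contribution in the limit $\lambda\to\lambda_*$.

Truncation does not increase $G_\lambda$. For $\alpha\in(0,1)$,
\begin{equation}\label{eq:subadd}
G_\lambda(\alpha f+(1-\alpha)g;A)\le G_\lambda(f;A)+G_\lambda(g;A),
\end{equation}
because a pair active for the convex combination is active for $f$ or for $g$. If $u=\sigma r\widetilde u+b$, with $\widetilde u$ regarded as a function on $X_{x,r}$, then
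\begin{equation}\label{eq:scale}
e^r_\lambda[u]=\sigma^pe^1_\Lambda[\widetilde u],\qquad\text{where }\Lambda:=\lambda r^\gamma\sigma^{-p}.
\end{equation}

For an open set $A$, we set
\begin{align*}
G^-(u;A)&:=\inf\big\{\liminf_jG_{\lambda_j}(u_j;A):\ \lambda_j\to\lambda_*,\ u_j\to u\text{ locally in measure on }A\big\},\\
G^+(u;A)&:=\sup_{\lambda_j\to\lambda_*}\inf\big\{\limsup_jG_{\lambda_j}(u_j;A):\ u_j\to u\text{ in }L^p(A)\big\}.
\end{align*}
Both functionals are $p$-homogeneous and unchanged by adding constants. By diagonal arguments, the infima are attained, $G^-$ is lower semicontinuous for local convergence in measure, and $G^+$ is lower semicontinuous in $L^p(A)$. Allowing equality in \eqref{eq:G} changes neither of them, since the modified functional lies between $G_\lambda$ and $\alpha^{-1}G_{\alpha\lambda}$ for every $\alpha\in(0,1)$.

The next lemma extends the cutoff estimate of \cite{l1} to several functions.

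\begin{lemma}\label{lem:glue}
Let $r\in(0,1]$ and $\alpha\in(0,1)$. Let $\{\chi_i\}$ be a finite Lipschitz partition of unity, let $u$ and $V_i$ be measurable, and let $w:=\alpha\sum_i\chi_iV_i$. Then, for every measurable $A$,
\[
\int_Ae^r_\lambda[w]\,d\mu\le\sum_i\int_{A\cap\{\chi_i>0\}}e_\lambda^r[V_i]\,d\mu+\frac C{(1-\alpha)^p}\int_{A^r}D^p\,d\mu,
\]
where $D:=\sum_i\Lip(\chi_i)|V_i-u|\one_{\{\chi_i>0\}^r}$.
\end{lemma}

\begin{proof}
We have
\[
\frac{w(x)-w(y)}\alpha=\sum_i\chi_i(x)[V_i(x)-V_i(y)]+\sum_i[\chi_i(x)-\chi_i(y)][V_i(y)-u(y)].
\]
If $d(x,y)<r$, the last sum has modulus at most $D(y)d(x,y)$. Suppose that such a pair is active for $w$, but is not active for any $V_i$ with $\chi_i(x)>0$. Then $\lambda d(x,y)^\gamma<D(y)^p/(1-\alpha)^p$. Integrating first in $x$ and using \eqref{eq:kernel} proves the lemma.
\end{proof}

\subsection{A Stopping Time and Lipschitz Approximation}

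In this subsection, $\gamma>0$.

\begin{lemma}\label{lem:whitney}
Let $F\subset X$ be compact and let $e\ge0$ satisfy $\int e\,d\mu\le H$. If $\lambda/\Lambda$ is large, then $F$ is covered by finitely many balls $B_i=B(x_i,\tau_i)$, with $x_i\in F$, that have the following properties, where $\sigma_i:=(\lambda\tau_i^\gamma/\Lambda)^{1/p}$.
\begin{enumerate}[{\rm(i)}]
\item $|\tau_i-\tau_l|\le d(x_i,x_l)/100$, and the balls $10B_i$ have bounded overlap. Moreover, $\max_i\tau_i\to0$ as $\lambda/\Lambda\to\infty$, at a rate depending only on $H$, $\inf_{x\in F}\mu(B(x,1))$, $\gamma$, and the doubling constant.
\item $\int_{20B_i}e\,d\mu\le H_0\sigma_i^p\mu(B_i)$ and $\sum_i\sigma_i^p\mu(B_i)\le C[H+\mu(F^1)]$.
\item There are $(H_0/\tau_i)$-Lipschitz functions $\chi_i\ge0$, vanishing outside $2B_i$, with $\sum_i\chi_i\le1$ everywhere and with equality on $\bigcup_iB_i$.
\end{enumerate}
The constants $H_0$ and $C$ do not depend on $e$, $H$, $\lambda$, or $\Lambda$.
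\end{lemma}

\begin{proof}
Call $B(y,t)$ \emph{heavy} if $y\in F$, $t\le1$, and $\int_{B(y,t)}e\,d\mu>(\lambda/\Lambda)t^\gamma\mu(B(y,t))$. By doubling, the radii of heavy balls tend to $0$ as $\lambda/\Lambda\to\infty$, at a rate as in (i). Define
\[
100\,\tau(x):=\max\Big\{(\Lambda/\lambda)^{1/\gamma},\ \sup_{B(y,t)\text{ heavy}}[t-d(x,y)]\Big\}.
\]
The function $\tau$ is $\frac1{100}$-Lipschitz. For $x\in F$, the ball $B(x,200\tau(x))$ is not heavy.

By the $5r$-covering lemma, there are disjoint heavy balls $B'_a$, of radii $t_a$, such that each heavy ball lies in some $5B_a'$ and has radius at most $2t_a$. Hence
\[
\frac\lambda\Lambda\int_{F^1}\tau^\gamma\,d\mu\le\mu(F^1)+C\sum_a\frac\lambda\Lambda t_a^\gamma\mu(B_a')\le\mu(F^1)+CH.
\]
Choose a maximal family of disjoint balls $B(x_i,\tau(x_i)/5)$ with $x_i\in F$, and let $\tau_i:=\tau(x_i)$. The balls $B_i$ cover $F$. Now (i) and (ii) follow from the facts just proved and from doubling. For (iii), take $\psi_i:=\min\{1,(2-d(\cdot,x_i)/\tau_i)_+\}$ and $\chi_i:=\psi_i/\max\{1,\sum_l\psi_l\}$.
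\end{proof}

We call $i$ and $l$ \emph{neighbors} if $2B_i\cap2B_l\ne\emptyset$. In this case $\tau_i\sim\tau_l$, $\sigma_i\sim\sigma_l$, and $2B_l\subset8B_i$. If the functions $w_i$ are Lipschitz on $8B_i$, then, on $B_l$,
\begin{equation}\label{eq:patch}
\lip\Big(\sum_i\chi_iw_i\Big)\le\sum_i\chi_i\lip w_i+\frac C{\tau_l}\sum_{i\text{ neighbor of }l}|w_i-w_l|.
\end{equation}

\begin{lemma}\label{lem:base}
For each $H>0$, there is $C_H$ with the following property. For each $\theta>0$, there is $\Lambda_{\theta,H}$ such that, on any space $X_{x,r}$, if $\lambda\ge\Lambda_{\theta,H}$ and $\int_{\B_{12}}e^1_\lambda[u]\,d\mu\le H$, then some Lipschitz function $w$ satisfies
\[
\int_{\B_{10}}(\lip w)^p\,d\mu\le C_H\quad\text{and}\quad\mu(\B_{10}\cap\{|u-w|>\theta\})\le\theta.
\]
\end{lemma}

\begin{proof}
Let $e:=e^1_\lambda[u]\one_{\B_{12}}$. Fix $x\in\B_{12}$, $t\le1$, and $s\in(0,1)$. Treating the points of $B(x,st)$ separately, we obtain from \eqref{eq:decay} that
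\begin{equation}\label{eq:fraction}
\mu(\{y\in B(x,t):(x,y)\text{ active}\})\le\Big[Cs^\beta+\frac{e(x)}{\lambda(st)^\gamma}\Big]\mu(B(x,t)).
\end{equation}

\emph{Step 1: the function $w$.} Apply Lemma \ref{lem:whitney} with $F:=\overline{\B}_{11}$ and with a constant $\Lambda$ to be chosen. Take $y_i\in B_i$ with $e(y_i)\le H_0\sigma_i^p$, and let $m_i:=u(y_i)$. By \eqref{eq:fraction} with $t=9\tau_i$, the points $y\in8B_i$ for which $(y_i,y)$ is active have measure at most $C(s^\beta+s^{-\gamma}/\Lambda)\mu(B_i)$. At all other points of $8B_i$, we have $|u-m_i|\le C\Lambda^{1/p}\sigma_i\tau_i$.

Fix $s$ small and then $\Lambda$ large, so that the exceptional set of $i$ occupies at most one quarter of $B_l$ for every neighbor $l$ of $i$. From now on $\Lambda$ is absorbed into $C$. It follows that $|m_i-m_l|\le C\sigma_l\tau_l$ for neighbors. Let $w:=\sum_i\chi_im_i$. By \eqref{eq:patch}, $\lip w\le C\sigma_l$ on $B_l$, and hence $\int_{\B_{11}}(\lip w)^p\,d\mu\le C_H$. Moreover, $|u-w|\le C\sigma_l\tau_l$ on at least half of each $B_l$.

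\emph{Step 2: closeness in measure.} Let $M$ be large, $t:=(M/\lambda)^{1/\gamma}$, and let $\ve>0$ be a small constant. We discard three sets of points $x\in\B_{10}$.
\begin{enumerate}[(a)]
\item Those in a ball $B_i$ with $\tau_i>t/10$. Their measure is at most $C_H/M$, by Lemma \ref{lem:whitney}(ii).
\item Those with $e(x)>\ve M$. Their measure is at most $H/(\ve M)$.
\item Those with $\fint_{B(x,t)}|w(x)-w(y)|\,d\mu(y)>\sqrt t$. By the Poincar\'e inequality, the integral of the left-hand side over $\B_{10}$ is at most $C_Ht$. So their measure is at most $C_H\sqrt t$.
\end{enumerate}
Let $x$ be a remaining point. Every $B_l$ that meets $B(x,t/2)$ has $\tau_l<t/4$ and lies in $B(x,t)$. By Step 1 and bounded overlap, $|u-w|\le CM^{1/p}t$ on a subset of $B(x,t)$ of relative measure at least some $c_0>0$.

Choose $\ve$, depending only on $c_0$, so that \eqref{eq:fraction} bounds the relative measure of the points active with $x$ by $c_0/3$. The points $y$ with $|w(x)-w(y)|>3\sqrt t/c_0$ also have relative measure at most $c_0/3$. A point of the first set that lies in neither of the last two gives
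\[
|u(x)-w(x)|\le CM^{1/p}t+C\sqrt t .
\]
Taking $M$ large and then $\lambda$ large finishes the proof.
\end{proof}

\subsection{The Cell Function}

\begin{definition}
The \emph{cell function} of $\G$ is defined, for $\xi\in\R^m$, by
\begin{equation}\label{eq:h}
h(\xi):=G^-(\ell_\xi;\B_1).
\end{equation}
\end{definition}

By translation and dilation, $G^-(\ell_\xi;B)=h(\xi)|B|$ for every ball $B$. When $Du$ is a measure, $\nabla u$ denotes the density of its absolutely continuous part.

\begin{lemma}\label{lem:cell}
\begin{enumerate}[{\rm(i)}]
\item The function $h$ is even, continuous, $p$-homogeneous, and positive away from $0$.
\item Let $\Omega\subset\G$ be open, $\lambda_j\to\lambda_*$, and $u_j\to u\in L^p_{\rm loc}(\Omega)$ locally in measure. Assume that $G_{\lambda_j}(u_j;\Omega)$ is bounded and that $e_{\lambda_j}[u_j;\Omega]\,dx$ converges weakly$^*$ to a measure $\nu$ on $\Omega$. Then $u$ has locally finite energy and $\nu\ge h(\nabla u)\,dx$. In particular, $G^-(u;\Omega)\ge\int_\Omega h(\nabla u)\,dx$ whenever $u$ has locally finite energy.
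\end{enumerate}
\end{lemma}

\begin{proof}
Evenness and homogeneity are clear. By \eqref{eq:kernel} and \eqref{eq:subadd}, $h(\xi)\le C|\xi|^p$ and
\[
h(\xi')\le\alpha^{-p}h(\xi)+C(1-\alpha)^{-p}|\xi-\xi'|^p
\]
for $\alpha\in(0,1)$. Thus $h$ is continuous.

Let $\gamma>0$. By Lemma \ref{lem:base} and the Rellich theorem, $G^-(u;\B_{13})<H$ implies $\E(u;\B_{10})\le C_H$. After rescaling, this shows that $u$ in (ii) has locally finite energy. Applied to $t\ell_\xi$ with $t\to\infty$, it shows that $h(\xi)=0$ forces $\xi=0$.

Let $\gamma\le-1$. By \cite[Theorem~1.1]{dhyyz}, for every measurable $f$ and every ball $B$ of radius $r$,
\[
\fint_B\fint_B|f(x)-f(y)|^p\,dx\,dy\le C\lambda r^{p+\gamma}+Cr^p|B|^{-1}G_\lambda(f;CB).
\]
Take $f=u_j$ and use Fatou's lemma. This bounds the double average for $u$ by $Cr^p\nu(\overline{CB})/|B|$ whenever $\overline{CB}\subset\Omega$. The discrete convolutions of $u$ at scale $r$ therefore have locally bounded energy as $r\to0$, and so $u$ has locally finite energy. The same estimate for $u=\ell_\xi$ gives $h(\xi)\ge c|\xi|^p$.

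Finally, for a.e.\ $x$, the measure $Du-\nabla u(x)\,dy$ has total variation $o(r^Q)$ on $B(x,r)$. By the Poincar\'e inequality, the rescalings $u_{x,r}(z):=u(x\delta_rz)/r$ converge in $L^1(\B_1)$, modulo constants, to $\ell_{\nabla u(x)}$. Here $\delta_r$ denotes the dilation of $\G$. Since
\[
\nu(\overline B(x,r))\ge G^-(u;B(x,r))=r^QG^-(u_{x,r};\B_1),
\]
lower semicontinuity shows that the density of $\nu$ is at least $h(\nabla u(x))$ at a.e.\ $x$.
\end{proof}

\subsection{Comparison of Flat Balls with the Tangent Group}\label{sub:flat}

Let $\gamma>0$ and $Y=X_{x,r}$, with base point $o$. An \emph{$\ve$-matching} is a measure-preserving Borel bijection $T:P\to P'$ with the following properties. The sets $P\subset\G$ and $P'\subset Y$ fill the respective balls $\B_{1/\ve}$ up to measure $\ve$, and, for $a,b\in P$,
\[
|d(Ta,Tb)-d(a,b)|<\ve,\qquad|d(Ta,o)-d(a,0)|<\ve .
\]

For each $\ve$, there is $\delta$ such that every $\delta$-flat pair $(x,r)$ admits an $\ve$-matching. Indeed, realize a sequence $Y_k\to\G$ in a common space. Cut the ball into finitely many small pieces with null boundaries, and trim the corresponding pieces of $Y_k$ and $\G$ to equal mass. Then apply the isomorphism theorem for nonatomic standard measure spaces to each piece.

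Since $\G$ is homogeneous, a similar compactness argument gives, for each $\delta$, a number $\delta'$ such that
\begin{equation}\label{eq:basepoint}
(y,r)\text{ is $\delta'$-flat and }d(x,y)\le2r\quad\Longrightarrow\quad(x,r)\text{ is $\delta$-flat}.
\end{equation}

\begin{lemma}\label{lem:match}
For each $k\in\mathbb N$, there is $\ve_k\in(0,1/k)$ with the following property. Let $T$ be an $\ve_k$-matching. Let $f,\varphi$ be measurable functions on $\G$ and $f',\varphi'$ measurable functions on $Y$, with $f=f'\circ T$ and $\varphi=\varphi'\circ T$ on $P$. Assume that $\varphi,\varphi'$ take values in $[0,1]$ and vanish outside $\B_{20}$. Then
\[
\int_\G\varphi\,e^1_{k+1}[f]\,dx\le\Big(1+\frac1k\Big)\int_Y\varphi'e^1_k[f']\,d\mu+\frac1k .
\]
The same inequality holds with the roles of $\G$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Let $T$ be an $\ve$-matching, and fix $s\in(0,1)$. Whatever $f$ is, the pairs at distance less than $s$ contribute at most $Cks^\gamma$. The pairs with a point outside $P$, and those at distance between $1-\ve$ and $1$, contribute at most $Ck\ve^\beta$.

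Consider one of the remaining pairs $(a,b)$. The measure of the ball $B(Ta,d(Ta,Tb))$ is $d(a,b)^Q+O(\ve)$. Hence $\ck(Ta,Tb)/\ck(a,b)\to1$ uniformly as $\ve\to0$. Moreover, for small $\ve$, if $(a,b)$ is active for $f$ with parameter $k+1$, then $(Ta,Tb)$ is active for $f'$ with parameter $k$. Since $e^1_k\le Ck$, choosing first $s$ and then $\ve$ small proves the inequality. The reverse comparison is proved in the same way.
\end{proof}

Given spaces $Y_k$ with $\ve_k$-matchings $T_k:P_k\to P_k'$, we join them all to $\G$ by setting
\[
d(a,y):=\inf_{b\in P_k}[d(a,b)+\ve_k+d(T_kb,y)],\qquad a\in\G,\ y\in Y_k.
\]
Distances between different $Y_k$ are measured through $\G$. This defines a metric space $\mathcal Y$ in which $d(a,T_ka)=\ve_k$. By McShane's extension in $\mathcal Y$ and the Arzel\`a--Ascoli theorem, equi-Lipschitz functions $\varphi_k$ on $Y_k$ that are bounded at the base points \emph{subconverge} to a Lipschitz function $\varphi$ on $\G$. This means that $\varphi_k\circ T_k-\varphi\to0$ uniformly on bounded sets, along a subsequence.

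\section{The Gamma-Limsup Inequality}\label{sec:sup}

The goal of this section is the following pair of results.

\begin{theorem}\label{thm:supG}
On $\G$, the function $h^{1/p}$ is a norm, and $G^+(u;A)\le\Psi(u;\overline A)$ for every open set $A$ and every $u\in L^p(\G)$ of finite energy. If $A$ is bounded, it is enough that $u$ have finite energy near $\overline A$.
\end{theorem}

\begin{theorem}\label{thm:supX}
Let $\gamma>0$ and let $X$ be a PI space satisfying {\rm(T)}. Then $G^+(u;A)\le c_+\E(u;\overline A)$ for every open set $A$ and every $u\in L^p(X)$ of finite energy.
\end{theorem}

Both are proved in Subsection \ref{sub:supproof}.

\subsection{Gluing Cell Competitors}

Let $u$ be an $L$-Lipschitz function with compact support, and let $0\le g\in C_{\rm c}(X)$.

\begin{definition}
The pair $(x,r)$ is a \emph{$(\theta,\Lambda)$-cell} for $(u,g)$ if there is a measurable function $V$ on $X_{x,r}$, with $|V|\le5L$, such that
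\[
\int_{\B_4}\Big|V-\frac{u-u(x)}r\Big|^p\,d\mu\le\theta\quad\text{and}\quad
\int\varphi\,e^1_\Lambda[V]\,d\mu\le g(x)\int\varphi\,d\mu+\theta
\]
for every $(1/\theta)$-Lipschitz $\varphi:X_{x,r}\to[0,1]$ that vanishes outside $\B_3$. The integrals are taken in $X_{x,r}$.
\end{definition}

\begin{proposition}\label{prop:cells}
Let $A$ be open and let $W\supset\overline A\cap\supp u$ be bounded and open. Assume that, for each $\theta\in(0,1)$, there is $\Lambda$, with $\Lambda\ge1/\theta$ if $\gamma>0$ and $\Lambda\le\theta$ if $\gamma<0$, such that $(x,r)$ is a $(\theta,\Lambda)$-cell for a.e.\ $x\in W$ and all sufficiently small $r$. Then
\[
G^+(u;A)\le\int_{\overline A}g\,d\mu .
\]
\end{proposition}

\begin{proof}
In this proof, $C$ may also depend on $u$, $g$, and $W$. Fix $\alpha\in(0,1)$, $\rho\in(0,\frac12)$, and a small $\theta\le\rho$. Let $r:=(\Lambda/\lambda)^{1/\gamma}$, which tends to $0$ as $\lambda\to\lambda_*$.

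Take a maximal $r$-separated set $\{x_i\}_{i\ge1}$ among those $x\in W$ for which $(x,r')$ is a cell for all $r'\le r$. Let $B_i:=B(x_i,r)$. The outer measure of the set of such $x$ tends to $\mu(W)$, and so $\mu(W\setminus\bigcup_iB_i)\to0$.

Let $\eta_i:X\to[0,1]$ be $(\rho r)^{-1}$-Lipschitz, equal to $1$ on $B_i$ and to $0$ outside $(1+\rho)B_i$. Define
\[
\chi_i:=\eta_i\prod_{1\le l<i}(1-\eta_l),\qquad\chi_0:=\prod_{l\ge1}(1-\eta_l).
\]
This is a partition of unity, and $\Lip(\chi_i)\le C/(\rho r)$ for $i\ge1$ by bounded overlap. Let $V_0:=u$. For $i\ge1$, let $V_i:=u(x_i)+rV$ on $4B_i$, where $V$ belongs to the cell $(x_i,r)$, and let $V_i:=u$ elsewhere. Set $w:=\alpha\sum_{i\ge0}\chi_iV_i$. Then $|w-\alpha u|\le9Lr$ and $w=\alpha u$ outside $W^1$. Thus $w\to\alpha u$ in $L^p$.

For $i\ge1$, let $\varphi_i:=(1-\dist(\cdot,\{\chi_i>0\})/(\rho r))_+$, with $\varphi_i:=0$ if $\chi_i\equiv0$. This function vanishes outside $(1+2\rho)B_i$, and it vanishes on $(1-\rho)B_l$ for $l<i$. Hence $\sum_i\varphi_i\le C$ everywhere, and $\sum_i\varphi_i\le1$ outside the annuli $(1+2\rho)B_l\setminus(1-\rho)B_l$. By \eqref{eq:decay}, these annuli have total measure at most $C\rho^\beta$. The cell inequality and \eqref{eq:scale} now give
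\[
\sum_{i\ge1}\int_{A\cap\{\chi_i>0\}}e^r_\lambda[V_i]\,d\mu
\le\sum_{2B_i\cap A\ne\emptyset}\Big[g(x_i)\int\varphi_i\,d\mu+\theta\mu(B_i)\Big]
\le\int_{\overline A}g\,d\mu+C\rho^\beta+C\theta+o(1).
\]
On $A$, for small $r$, the function $e^r_\lambda[u]$ vanishes outside $W$. So the term with $i=0$ is at most $C\mu(W\setminus\bigcup_iB_i)=o(1)$. The function $D$ in Lemma \ref{lem:glue} satisfies $\int D^p\,d\mu\le C\theta\rho^{-p}$.

It remains to consider pairs with $d(x,y)\ge r$. If $\gamma>0$, then
\[
|w(x)-w(y)|^p\le(19L)^pd(x,y)^p\le\Lambda d(x,y)^p\le\lambda d(x,y)^{p+\gamma}
\]
for small $\theta$, so none of these pairs is active. If $\gamma<0$, an active pair has a point in the bounded set $\supp w$. These pairs then contribute at most $C\lambda r^\gamma=C\Lambda\le C\theta$. By Lemma \ref{lem:glue},
\[
\alpha^pG^+(u;A)\le\int_{\overline A}g\,d\mu+C\rho^\beta+C\theta\rho^{-p}(1-\alpha)^{-p}.
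\]
Letting $\theta\to0$, then $\rho\to0$, and then $\alpha\to1$ proves the proposition.
\end{proof}

Cells are produced by the following observation.

\begin{lemma}\label{lem:equi}
Let $w$ be $L$-Lipschitz on $\G$, with $w(0)=0$. Let $\Lambda_k\to\lambda_*$, and let $V_k\to w$ in measure on $\B_5$, with
\[
\limsup_kG_{\Lambda_k}(V_k;\B_5)\le\int_{\B_5}h(\nabla w)\,dx.
\]
Truncate $V_k$ at $\pm5L$ and extend it by zero. Then $V_k\to w$ in $L^p(\B_5)$, and
\[
\limsup_k\int\varphi_ke^1_{\Lambda_k}[V_k]\,dx\le\int\varphi\,h(\nabla w)\,dx
\]
whenever $\varphi_k\ge0$ vanish outside $\B_4$ and converge uniformly to a continuous function $\varphi$.
\end{lemma}

\begin{proof}
The convergence in $L^p$ follows from boundedness. For compact $F\subset\overline\B_4$,
\[
\int_Fe^1_{\Lambda_k}[V_k]\,dx\le G_{\Lambda_k}(V_k;\B_5)-G_{\Lambda_k}(V_k;\B_5\setminus F).
\]
By Lemma \ref{lem:cell}(ii), the upper limit of the right-hand side is at most $\int_Fh(\nabla w)\,dx$. Apply this to the superlevel sets of $\varphi$ and integrate.
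\end{proof}

\subsection{Proofs of Theorems \ref{thm:supG} and \ref{thm:supX}}\label{sub:supproof}

\begin{proof}[Proof of Theorem \ref{thm:supG}]
\emph{Step 1: linear functions.} Let $A$ be bounded and $W:=A^1$. Take $u\in C^\infty_{\rm c}(\G)$ equal to $\ell_\xi$ on $W^1$, and let $g:=h(\nabla u)$. The definition of $h$ provides one sequence $(\Lambda_k,V_k)$ as in Lemma \ref{lem:equi} with $w=\ell_\xi$. The test functions in the definition of a cell form a compact family. Hence, for large $k$, the function $V_k$ shows that every $(x,r)$ with $x\in W$ and $r<1/4$ is a $(\theta,\Lambda_k)$-cell. By Proposition \ref{prop:cells}, $G^+(\ell_\xi;A)\le h(\xi)|\overline A|$.

\emph{Step 2: smooth functions.} Let $u\in C^\infty_{\rm c}(\G)$, $g:=h(\nabla u)$, $\theta\in(0,1)$, and $\Lambda_k\to\lambda_*$. We claim that, for some $k$ that may be taken arbitrarily large, every $(x,r)$ with $x$ in a given bounded set and $r<1/k$ is a $(\theta,\Lambda_k)$-cell.

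Otherwise, choose a pair $(x_k,r_k)$ that fails for each large $k$. Along a subsequence, $\nabla u(x_k)\to\xi$, $g(x_k)\to h(\xi)$, and the rescalings of $u$ converge to $\ell_\xi$ uniformly on $\B_4$. Step 1 provides competitors $V_k$ for $\ell_\xi$ with these same parameters $\Lambda_k$. By Lemma \ref{lem:equi}, $(x_k,r_k)$ is a cell for large $k$, a contradiction. Proposition \ref{prop:cells} now gives $G^+(u;A)\le\int_{\overline A}h(\nabla u)\,dx$.

\emph{Step 3: convexity.} Let $\psi$ be smooth and $1$-periodic, and let $\zeta\ne0$. The functions $\ell_\xi+\psi(k\ell_\zeta)/k$ converge uniformly to $\ell_\xi$. By Step 2 and lower semicontinuity,
\[
h(\xi)\le\int_0^1h(\xi+\psi'(t)\zeta)\,dt.
\]
Letting $\psi'$ approximate a two-valued function shows that $h$ is convex. Together with Lemma \ref{lem:cell}(i), this shows that $h^{1/p}$ is a norm.

\emph{Step 4: general functions.} If $A$ is bounded, Jensen's inequality gives
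\[
\limsup_{s\to0}\int_{\overline A}h(\nabla u_s)\,dx\le\Psi(u;\overline A),
\]
and we conclude by Step 2 and the lower semicontinuity of $G^+$. If $A$ is unbounded, we first multiply $u$ by a cutoff that equals $1$ on $\B_R$ and has gradient at most $1/R$, and then let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supX}]
Let $u$ be $L$-Lipschitz with compact support, and let $g\in C_{\rm c}(X)$ satisfy $g\ge c_+(\lip u)^p$. Fix $\theta\in(0,1)$. We claim that, for some $k\ge1/\theta$, every $(x,r)$ with $r<1/k$ that admits an $\ve_k$-matching is a $(\theta,k+1)$-cell.

Suppose not, and choose failing pairs $(x_k,r_k)$. Let $Y_k:=X_{x_k,r_k}$. Since $X$ is geodesic and $g$ is uniformly continuous, $u_k:=(u-u(x_k))/r_k$ is $L_k$-Lipschitz on $\B_5\subset Y_k$, where $L_k\le L$ and $c_+L_k^p\le g(x_k)+o(1)$. Along a subsequence, $g(x_k)\to a$, and the McShane extensions of $u_k|_{\B_5}$ subconverge to an $L$-Lipschitz function $w$ on $\G$. It satisfies $w(0)=0$ and $h(\nabla w)\le a$ a.e.

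By Theorem \ref{thm:supG}, there are $V_k$ as in Lemma \ref{lem:equi} with $\Lambda_k=k$. Let $V_k':=V_k\circ T_k^{-1}$ on $P_k'$ and $V_k':=0$ elsewhere. Then $\int_{\B_4}|V_k'-u_k|^p\,d\mu\to0$. So, for large $k$, some test function $\varphi_k'$ violates the second cell inequality for $V'_k$.

We may assume that $\varphi_k'$ subconverges to $\varphi$. Let $\varphi_k:=\varphi'_k\circ T_k$ on $P_k$ and $\varphi_k:=\varphi$ elsewhere. Lemmas \ref{lem:match} and \ref{lem:equi} give
\[
\limsup_k\int\varphi_k'e^1_{k+1}[V_k']\,d\mu\le a\int\varphi\,dx=\lim_kg(x_k)\int\varphi'_k\,d\mu .
\]
This contradiction proves the claim.

By (T) and Proposition \ref{prop:cells}, $G^+(u;A)\le\int_{\overline A}g\,d\mu$. Since $\lip u$ is upper semicontinuous, we may let $g$ decrease to $c_+(\lip u)^p$.

For general $u$, choose compactly supported Lipschitz functions $u_k\to u$ in $L^p(X)$ with $\int(\lip u_k)^p\,d\mu\to\E(u;X)$. Lower semicontinuity on $X\setminus\overline A$ gives $\limsup_k\int_{\overline A}(\lip u_k)^p\,d\mu\le\E(u;\overline A)$. The theorem follows from the lower semicontinuity of $G^+$.
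\end{proof}

\section{The Gamma-Liminf Inequality}\label{sec:inf}

We now establish the matching lower bounds.

\begin{theorem}\label{thm:infG}
For every open set $\Omega\subset\G$ and every $u\in L^p_{\rm loc}(\Omega)$, we have $G^-(u;\Omega)\ge\Psi(u;\Omega)$.
\end{theorem}

\begin{theorem}\label{thm:infX}
Under the assumptions of Theorem \ref{thm:pi}, $G^-(u;\Omega)\ge c_-\E(u;\Omega)$ for every open set $\Omega\subset X$ and every $u\in L^p_{\rm loc}(\Omega)$.
\end{theorem}

They are proved in Subsections \ref{sub:infG} and \ref{sub:infX}, respectively.

\subsection{Proof of Theorem \ref{thm:infG}}\label{sub:infG}

\begin{proof}
For $p>1$, this is Lemma \ref{lem:cell}(ii). Let $p=1$. Take $\lambda_j\to\lambda_*$ and $u_j\to u$ locally in measure, such that $G_{\lambda_j}(u_j;\Omega)$ converges to a finite limit. By truncation and the lower semicontinuity of $\Psi$, we may assume that $u$ and the $u_j$ are uniformly bounded. Let $\nu$ be as in Lemma \ref{lem:cell}(ii), along a subsequence. It suffices to prove that $\Psi(u;A)\le\nu(\Omega)$ for all open sets $A\Subset\Omega$.

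\emph{Step 1: random translates.} Take $A\Subset\Omega'\Subset\Omega$, and take $s$ so small that $g\overline A\subset\Omega'$ for all $g\in\overline\B_s$. Let $\Sigma\subset\Omega'$ be a Haar-null Borel set that carries the singular part of $Du$ in $\Omega'$. By Fubini's theorem,
\[
\int_\G|Du|(\Omega'\cap g\Sigma)\,dg=\int_{\Omega'}|x\Sigma^{-1}|\,d|Du|(x)=0 .
\]
Choose $g_1,\ldots,g_M$ independently with density $\rho_s$, and define
\[
u^k(x):=u(g_kx),\qquad U:=\sum_{k=1}^Mu^k,\qquad\Sigma_k:=\overline A\cap g_k^{-1}\Sigma .
\]
Almost surely,
\begin{equation}\label{eq:singular}
|Du^l|(\Sigma_k)=0\quad\text{for all }l\ne k.
\end{equation}
Removing sets that are negligible for every $|Du^l|$, we may take the $\Sigma_k$ to be disjoint. The expectation of $\|U/M-u_s\|^2_{L^2(A)}$ is $O(1/M)$. We can therefore choose the points for each $M$ so that \eqref{eq:singular} holds and $U/M\to u_s$ in $L^2(A)$ as $M\to\infty$.

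\emph{Step 2: the costs add up.} We claim that
\begin{equation}\label{eq:add}
G^-(U;A)\le\sum_{k=1}^M\nu(g_k\overline A).
\end{equation}
Fix $\alpha\in(0,1)$ and compact sets $F_k\subset\Sigma_k$. For small $\ve$, the sets $O_k:=F_k^\ve$ are disjoint. Take Lipschitz functions $\chi_k$ with values in $[0,1]$ and compact support in $O_k$, equal to $1$ near $F_k$. Let $\chi_0:=1-\sum_{k\ge1}\chi_k$. Choose an open set $O_0\supset\overline A\cap\supp\chi_0$ with $\overline{O_0}\subset A^\ve\setminus\bigcup_kF_k$.

Theorem \ref{thm:supG} and truncation give uniformly bounded sequences
\[
V_{0,j}\to\alpha U\ \text{ in }L^1(O_0),\qquad b_{k,j}\to\frac\alpha{1-\alpha}\sum_{l\ne k}u^l\ \text{ in }L^1(O_k),
\]
such that
\[
\limsup_jG_{\lambda_j}(V_{0,j};O_0)\le\Psi(U;\overline{O_0}),\qquad
\limsup_jG_{\lambda_j}(b_{k,j};O_k)\le\frac C{1-\alpha}\sum_{l\ne k}|Du^l|(\overline{O_k}).
\]
For $k\ge1$, let $V_{k,j}:=\alpha u_j(g_k\,\cdot)+(1-\alpha)b_{k,j}$ on $O_k$. Extend every $V_{k,j}$, $k\ge0$, by $\alpha U$ outside $O_k$. All these sequences converge to $\alpha U$ in $L^1$ near $\overline A$.

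Apply Lemma \ref{lem:glue}, with reference function $\alpha U$ and a small fixed $r$. The error term tends to $0$, and so does the contribution of pairs at distance at least $r$. By \eqref{eq:subadd} and left invariance,
\[
\alpha^2G^-(U;A)\le\Psi(U;\overline{O_0})+\sum_{k=1}^M\Big[\nu(g_k\overline{O_k})+\frac C{1-\alpha}\sum_{l\ne k}|Du^l|(\overline{O_k})\Big].
\]
Let $\ve\to0$. The last inner sum disappears by \eqref{eq:singular}. Next let $F_k$ exhaust $\Sigma_k$ with respect to $|DU|$, and let $\alpha\to1$. The singular part of $DU$ on $\overline A$ is carried by $\bigcup_k\Sigma_k$, so we obtain
\[
G^-(U;A)\le\int_{\overline A}h(\nabla U)\,dx+\sum_k\nu(g_k\Sigma_k).
\]
Since $h$ is a norm, Lemma \ref{lem:cell}(ii) gives
\[
\int_{\overline A}h(\nabla U)\,dx\le\sum_k\int_{\overline A\setminus\Sigma_k}h(\nabla u^k)\,dx\le\sum_k\nu\big(g_k(\overline A\setminus\Sigma_k)\big).
\]
This proves \eqref{eq:add}.

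\emph{Step 3: conclusion.} By homogeneity, $G^-(U/M;A)\le\nu(\Omega)$. Letting $M\to\infty$ and using Lemma \ref{lem:cell}(ii) once more, we get
\[
\int_Ah(\nabla u_s)\,dx\le G^-(u_s;A)\le\nu(\Omega).
\]
As $s\to0$, the lower semicontinuity of $\Psi$ yields $\Psi(u;A)\le\nu(\Omega)$, as required.
\end{proof}

\subsection{Sharp Approximation on Flat Balls}

For the rest of the article, $\gamma>0$. The constant $H_0$ is that of Lemma \ref{lem:whitney}.

\begin{proposition}\label{prop:sharp}
There is a constant $C_1$ such that, for each $\theta\in(0,1)$, there are $\Lambda$ and $\delta>0$ with the following property. On $X_{x,r}$, let $\int_{\B_{14}}e^1_\Lambda[u]\,d\mu\le H_0$, and let $\chi$ be $H_0$-Lipschitz, with values in $[0,1]$, and zero outside $\B_2$. Then there is a Lipschitz function $w$ such that
\begin{equation}\label{eq:rough}
\int_{\B_8}(\lip w)^p\,d\mu\le C_1\quad\text{and}\quad\mu(\B_8\cap\{|u-w|>\theta\})\le\theta .
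\end{equation}
If $(x,r)$ is $\delta$-flat, then $w$ can be chosen so that, in addition,
\begin{equation}\label{eq:sharp}
c_-\int\chi(\lip w)^p\,d\mu\le\int\chi\,e^1_\Lambda[u]\,d\mu+\theta .
\end{equation}
\end{proposition}

\begin{proof}
With the constants of Lemma \ref{lem:base}, let $C_1:=C_{H_0}+C_{2H_0+1}+1$. That lemma gives \eqref{eq:rough} for all large $\Lambda$. Suppose that the proposition fails. Then, for each large integer $\Lambda=k$, there is a counterexample $(Y_k,u_k,\chi_k)$ to the last assertion that admits an $\ve_k$-matching $T_k$.

Let $f_k:=u_k\circ T_k$ on $P_k$ and $f_k:=0$ elsewhere. Lemma \ref{lem:match} gives $\int_{\B_{12}}e^1_{k+1}[f_k]\,dx\le2H_0+1$. Apply Lemma \ref{lem:base} on $\G$ and the Rellich theorem. After passing to a subsequence and subtracting constants from $u_k$ and $f_k$, we have $f_k\to f$ in measure on $\B_{10}$, with $\E(f;\B_{10})\le C_{2H_0+1}$. We may also assume that $\chi_k$ subconverges to $\chi$.

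Apply Theorem \ref{thm:infG} on the members of fine partitions of $\B_3$ into open sets, up to an $\E(f;\cdot)$-null set. Together with Lemma \ref{lem:match}, this gives
\begin{equation}\label{eq:model}
c_-\int\chi\,d\E(f;\cdot)\le\liminf_k\int\chi\,e^1_{k+1}[f_k]\,dx\le\liminf_k\int\chi_ke^1_k[u_k]\,d\mu .
\end{equation}
For small $s$, the smooth function $w:=f_s$ (here the mollification of $f$) satisfies
\begin{gather*}
\int_{\B_9}|\nabla w|^p\,dx\le C_{2H_0+1},\qquad|\B_9\cap\{|f-w|>\theta/2\}|<\theta/2,\\
c_-\int\chi|\nabla w|^p\,dx<c_-\int\chi\,d\E(f;\cdot)+\theta/2 .
\end{gather*}

By \cite[Theorem~1.1]{dgp}, a Lipschitz function on a subset of a metric space has a Lipschitz extension with the same asymptotic Lipschitz constant at each point of the subset. Extend $w|_{\overline\B_9}$ in this way to a function $\overline w$ on the space $\mathcal Y$ of Subsection \ref{sub:flat}, and let $w_k:=\overline w|_{Y_k}$.

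The function $\lip\overline w$ is bounded and upper semicontinuous. Hence $(\lip w_k)\circ T_k\le|\nabla w|+o(1)$ and $w_k\circ T_k=w+o(1)$, uniformly on $P_k\cap\B_9$. The rest of $\B_8\subset Y_k$ has measure tending to $0$. In view of \eqref{eq:model}, $w_k$ satisfies \eqref{eq:rough} and \eqref{eq:sharp} for large $k$. This contradicts the choice of $u_k$.
\end{proof}

\subsection{Discarding the Nonflat Balls}

For $p=1$, a set of small measure can carry all the energy of a sequence. Condition (T$_1$) shows that the nonflat set can nevertheless be ignored.

\begin{lemma}\label{lem:thin}
Assume {\rm(T$_1$)}. Let $O$ be bounded and open, let $v_j$ be locally Lipschitz on $O$, and let $v_j\to u$ in $L^1_{\rm loc}(O)$ with $|Du|(O)<\infty$. If $Z_j\subset Z_{\delta,r_j}$ are compact and $r_j\to0$, then
\[
|Du|(O)\le\liminf_j\int_{O\setminus Z_j}\lip v_j\,d\mu .
\]
\end{lemma}

\begin{proof}
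By the coarea formula and Fatou's lemma, it suffices to prove the following. If $\one_{E_j}\to\one_E$ in $L^1_{\rm loc}(O)$, each $E_j$ has locally finite perimeter, and $\pi:=|D\one_E|$ is finite and nonzero on $O$, then
\[
\pi(O)\le\liminf_j|D\one_{E_j}|(O\setminus Z_j).
\]

By \cite[Theorem~5.4]{am} and the relative isoperimetric inequality, there is $c>0$ such that, at $\pi$-a.e.\ $x$, we have $\pi(B(x,r))\ge c\mu(B(x,r))/r$ for all small $r$. Fix $\ve\in(0,1)$. By (T$_1$) and the continuity of outer measures along increasing sequences, there are $F\Subset O$ and $r_0>0$ with $\pi(O\setminus\overline F)\le\ve\pi(O)$ such that, for $x\in F$ and $r<r_0$,
\[
\mathcal H_{4r}(Z_{\delta,4r}\cap B(x,4r))<\ve\,\pi(B(x,r)).
\]
Let $r$ be small and take a maximal $2r$-separated subset of $F$. The balls of radius $r$ about its points are disjoint, and those of radius $4r$ cover $\overline{F^r}$. Hence $Z_{\delta,4r}\cap\overline{F^r}$ is covered by balls $B_b$, of radii $s_b\le4r$, with
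\[
\sum_b\frac{\mu(B_b)}{s_b}\le\ve\pi(O).
\]
For large $j$, finitely many of them cover the compact set $Z_j\cap\overline{F^r}$. The maximum of the corresponding cutoff functions is a Lipschitz function $\varphi_j$, with values in $[0,1]$, that equals $1$ on this set and satisfies
\[
\int\lip\varphi_j\,d\mu+\frac1r\int\varphi_j\,d\mu\le C\ve\pi(O).
\]

Let $\psi:X\to[0,1]$ be $(2/r)$-Lipschitz, equal to $1$ on $F^{r/2}$ and to $0$ outside $F^r$. Define
\[
f_j:=\psi(1-\varphi_j)\one_{E_j}+(1-\psi)\one_E .
\]
The Leibniz rule gives
\begin{align*}
|Df_j|(O)&\le|D\one_{E_j}|(O\setminus Z_j)+\pi(O\setminus\overline F)+\int\lip\varphi_j\,d\mu
+\frac2r\int_{\overline{F^r}}\big(\varphi_j+|\one_{E_j}-\one_E|\big)\,d\mu\\
&\le|D\one_{E_j}|(O\setminus Z_j)+C\ve\pi(O)+o(1)
\end{align*}
as $j\to\infty$. Also $\|f_j-\one_E\|_{L^1(O)}\le Cr\pi(O)+o(1)$. Let $j\to\infty$ and then $r\to0$. By lower semicontinuity,
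\[
\pi(O)\le\liminf_j|D\one_{E_j}|(O\setminus Z_j)+C\ve\pi(O).
\]
Since $\ve$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:infX}}\label{sub:infX}

\begin{proof}
Let $\lambda_j\to\infty$ and $u_j\to u$ locally in measure, with $G_{\lambda_j}(u_j;\Omega)\to H<\infty$. Fix an open set $O\Subset\Omega$ and a small $\theta>0$. Let $\Lambda$ and $\delta$ be given by Proposition \ref{prop:sharp}.

\emph{Step 1: Lipschitz replacements.} Apply Lemma \ref{lem:whitney} with $F:=\overline O$, $\lambda:=\lambda_j$, and $e:=e_{\lambda_j}[u_j;\Omega]\one_\Omega$. We suppress the dependence of the balls on $j$. For large $j$, all the balls $20B_i$ lie in $\Omega$, and
\[
\sum_i\sigma_i^p\mu(B_i)\le C_2,
\]
where $C_2$ is independent of $j$ and $\theta$.

By \eqref{eq:scale}, the function $u_j/(\sigma_i\tau_i)$ on $X_{x_i,\tau_i}$ satisfies the hypothesis of Proposition \ref{prop:sharp}, with parameter exactly $\Lambda$. Scaling back, we obtain Lipschitz functions $w_i$ with
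\begin{equation}\label{eq:wi}
\int_{8B_i}(\lip w_i)^p\,d\mu\le C_1\sigma_i^p\mu(B_i),\qquad
\mu(8B_i\cap\{|u_j-w_i|>\theta\sigma_i\tau_i\})\le\theta\mu(B_i).
\end{equation}
If $(x_i,\tau_i)$ is $\delta$-flat, then also
\begin{equation}\label{eq:wisharp}
c_-\int\chi_i(\lip w_i)^p\,d\mu\le\int\chi_ie\,d\mu+\theta\sigma_i^p\mu(B_i).
\end{equation}
Let $v_j:=\sum_i\chi_iw_i$.

If $i$ is a neighbor of $l$, then $|w_i-w_l|\le C\theta\sigma_l\tau_l$ on $B_l$, outside a set of measure at most $C\theta\mu(B_l)$. By \eqref{eq:wi} and the Sobolev--Poincar\'e inequality, $\fint_{B_l}|w_i-w_l|^q\,d\mu\le C(\sigma_l\tau_l)^q$ for some $q>p$. H\"older's inequality on the exceptional set gives
\[
\fint_{B_l}|w_i-w_l|^p\,d\mu\le C\theta^\kappa(\sigma_l\tau_l)^p,\qquad\kappa:=1-p/q .
\]
Hence \eqref{eq:patch} yields, on $O$,
\begin{equation}\label{eq:vj}
\lip v_j\le\sum_i\chi_i\lip w_i+R_j,\qquad\int_OR_j^p\,d\mu\le CC_2\theta^\kappa .
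\end{equation}
In particular, $\lip v_j$ is bounded in $L^p(O)$.

\emph{Step 2: $v_j\to u$ in $L^p_{\rm loc}(O)$.} On each $B_l$, we have $|v_j-u_j|\le C\theta\sigma_l\tau_l$ outside a set of measure at most $C\theta\mu(B_l)$. Moreover,
\[
\sum_l(\sigma_l\tau_l)^p\mu(B_l)\le C_2\max_l\tau_l^p\to0.
\]
Therefore, for every ball $B\Subset O$ and every $\ve>0$,
\[
\limsup_j\mu(B\cap\{|v_j-u|>\ve\})\le C_3\theta\mu(B),
\]
where $C_3$ does not depend on $\theta$, $B$, or $\ve$. Let $C_3\theta<1/2$. Then the medians of $v_j$ on small balls are bounded, and $\{v_j\}$ is precompact in $L^p_{\rm loc}(O)$ by the Rellich theorem. For any limit $v$, the set $\{|v-u|>\ve\}$ has relative measure at most $1/2$ in every small ball. By the Lebesgue density theorem, $v=u$ a.e. In particular, $\E(u;O)<\infty$.

\emph{Step 3: conclusion.} Let $Z_j$ be the union of those $\overline{2B_i}$ for which $(x_i,\tau_i)$ is not $\delta$-flat. By \eqref{eq:basepoint}, $Z_j\subset Z_{\delta',r_j}$, where $r_j:=2\max_i\tau_i\to0$. We claim that
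\begin{equation}\label{eq:discard}
\E(u;O)\le\liminf_j\int_{O\setminus Z_j}(\lip v_j)^p\,d\mu .
\end{equation}
For $p=1$, this is Lemma \ref{lem:thin}. For $p>1$, condition (T) gives $\mu(Z_j)\to0$. So $\lip v_j$ and $\one_{O\setminus Z_j}\lip v_j$ have the same weak limits in $L^p(O)$, and \eqref{eq:discard} follows.

Outside $Z_j$, only flat balls occur in the sum in \eqref{eq:vj}. Jensen's inequality and \eqref{eq:wisharp} give
\[
c_-\int_{O\setminus Z_j}\Big(\sum_i\chi_i\lip w_i\Big)^p\,d\mu\le G_{\lambda_j}(u_j;\Omega)+C_2\theta .
\]
Combining this with \eqref{eq:vj} and \eqref{eq:discard}, we obtain
\[
[c_-\E(u;O)]^{1/p}\le(H+C_2\theta)^{1/p}+C(C_2\theta^\kappa)^{1/p}.
\]
Letting $\theta\to0$ and then letting $O$ increase to $\Omega$ proves the theorem.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:rcd}, \ref{thm:carnot}, and \ref{thm:pi}}

Theorem \ref{thm:carnot} follows from Theorems \ref{thm:supG} and \ref{thm:infG}. Theorem \ref{thm:pi} follows from Theorems \ref{thm:supX} and \ref{thm:infX}. It remains to treat RCD spaces.

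\begin{proof}[Proof of Theorem \ref{thm:rcd}]
We may assume that $N>1$. The space $X$ is a PI space \cite{ra,st}. Let $\mathcal R_n$ be the set of points at which $X_{x,r}\to\R^n$. It has full $\mu$-measure \cite{bs}, so (T) holds with $\G=\R^n$. By \cite{bps2}, it also carries the total variation of every BV function. We verify (T$_1$) with $S:=X\setminus\mathcal R_n$.

Recall that an \emph{$\eta$-splitting map} on $B(y,s)$ is a harmonic map $f=(f_1,\ldots,f_n)$ such that $|\nabla f_a|\le C_N$ and the averages over $B(y,s)$ of $s^2|\operatorname{Hess}f_a|^2$ and of $|\nabla f_a\cdot\nabla f_b-\delta_{ab}|$ are less than $\eta$. We use the following scale-invariant forms of \cite[Propositions~3.7, 3.9, and 3.11]{bps1}, valid at sufficiently small scales.
\begin{enumerate}[(a)]
\item If $x\in\mathcal R_n$ and $\eta>0$, then there is an $\eta$-splitting map on $B(x,2R)$ for every sufficiently small $R$.
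\item For such a map, there is a set $\Gamma\subset B(x,R)$ with
\[
\mathcal H_{5R}(B(x,R)\setminus\Gamma)\le C\sqrt\eta\,\mu(B(x,R))/R,
\]
such that the map is $C\eta^{1/4}$-splitting on $B(y,s)$ for all $y\in\Gamma$ and $s<R/2$.
\item For each $\delta>0$, there is $\eta_0\in(0,1)$ such that, if a map is $\eta_0$-splitting on $B(y,s')$ for all $s'<s/\eta_0$, then $X_{y,s}$ is $\delta$-close to a product $\R^n\times X'$, where $X'$ is an $\mathrm{RCD}(0,N-n)$ space.
\end{enumerate}
The essential dimension is lower semicontinuous under pointed measured Gromov--Hausdorff convergence \cite{ki}. So, if a limit of spaces $X_{y,s}$ splits as $\R^n\times X'$, then $X'$ is a point. By compactness, after decreasing $\eta_0$ and the admissible scales, we may therefore replace the conclusion of (c) by the statement that $(y,s)$ is $\delta$-flat.

Fix $x\in\mathcal R_n$ and $\delta>0$. Let $\eta$ be so small that $C\eta^{1/4}<\eta_0$. For small $r$, let $R:=2r/\eta_0$. By (a), (b), and (c),
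\[
Z_{\delta,r}\cap B(x,r)\subset B(x,R)\setminus\Gamma .
\]
Thus this set is covered by balls $B_b$ that meet $B(x,r)$ and have radii $s_b\le5R$, with
\[
\sum_b\frac{\mu(B_b)}{s_b}\le C(\eta_0)\sqrt\eta\,\frac{\mu(B(x,r))}r .
\]
By doubling, a single such ball with $s_b>r$ would contribute at least $c(\eta_0)\mu(B(x,r))/r$. Hence all $s_b\le r$ once $\eta$ is small. Since $\eta$ is arbitrary, (T$_1$) holds.

Finally, $h$ is radial on $\R^n$, so $c_-=c_+$. With Lebesgue measure, the kernel is $\ck(x,y)=\omega_n^{-1}|x-y|^{\gamma-n}$. Multiplying the measure by a constant multiplies $G_\lambda$ and $\E$ by the same constant. Theorems \ref{thm:supG} and \ref{thm:infG}, applied to the function $x_n$ on $Q_0$, therefore give $c_\pm=\omega_n^{-1}C^{\rm cell}_{n,p,\gamma}$. Theorem \ref{thm:rcd} now follows from Theorem \ref{thm:pi}.
\end{proof}

\end{document}
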